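\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Decay of 3d Yang-Mills-Higgs fields]{A short proof of the decay estimates for 3-dimensional Yang-Mills-Higgs fields}
\author{Claude}
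\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decay estimates of Chen and Song for 3-dimensional (3d) Yang-Mills-Higgs fields with compact fiber near an isolated singular point, under either of their two energy bounds. The curvature and the derivative of the Higgs field are estimated together by Helmholtz's formula on an annulus. The only term that could prevent decay is a magnetic flux, and Stokes' theorem shows that it is quadratically small. The proof of the estimates uses no refined Kato inequality and no Coulomb gauge, and it gives the endpoint exponents directly.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Yang-Mills-Higgs equations and background}
Fix a compact connected Lie group $G$, an invariant inner product on its Lie algebra $\g$, a compact Riemannian manifold $N$ on which $G$ acts by isometries, and a smooth invariant function $V:N\to\Real$. Consider a connection $A$ on a principal $G$-bundle $\Pb$ and a section $u$ of $\Pb\times_GN$. The pair $(A,u)$ is a Yang-Mills-Higgs (YMH) field if
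\begin{equation}\label{ymh}
\begin{cases}
D_A^*F_A=-u^*\n_Au,\\
\n_A^*\n_Au=-\n V(u).
\end{cases}
\end{equation}
Here $F_A$ is the curvature, and $u^*$ is the adjoint of the infinitesimal action $\g\to T_uN$. The system contains the Yang-Mills (YM) equation, when $N$ is a point, and the harmonic map equation, when $G$ is trivial and $V=0$.

Uhlenbeck \cite{U82a} removed point singularities of finite energy YM fields in dimension 4 by means of broken Coulomb gauges. In dimension 3, removability was proved by Sibner \cite{S84} for YM fields with curvature in $L^{3/2}$, by Sibner and Sibner \cite{SS84} for coupled fields with linear fiber, and by Liao \cite{L85} for harmonic maps of small energy. A second approach, through refined Kato inequalities, goes back to R\aa de \cite{Ra93} and was developed by Smith and Uhlenbeck \cite{SU}.

For a curved fiber, Chen and Song treated surfaces in \cite{CS21} and dimension 3 in \cite{CS}. In dimensions $n\ge4$ the Kato approach is sufficient by itself; see Chen \cite{C26} for point singularities and Vieira \cite{V26} for decay at infinity with linear fiber. In dimension 3 it just fails, and the proof in \cite{CS} combines it with broken Coulomb gauges. The purpose of this paper is to prove the main theorem of \cite{CS} with neither tool.

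\subsection{YMH fields on a punctured ball}
Write $B_R\subset\Real^3$ for the open ball of radius $R$ about the origin, $S_R=\p B_R$ and $B_R^*=B_R\setminus\{0\}$. We work on the trivial bundle over $B^*_{R_0}$, and all fields are smooth there. Constants $C$ may change from line to line. Unless a subscript indicates more, they depend only on the data $G,N,V$ fixed above.

\begin{thm}\label{main}
There are constants $\ep_0\in(0,1)$ and $C$ with the following property. Let $0<\ep\le\ep_0$ and $R_0\le1$, and let $(A,u)$ be a YMH field on $B^*_{R_0}$. Assume either
\begin{itemize}
\item[$(a)$] energy bound I:
\begin{equation}\label{boundI}
\sup_{B_\rho(y)\subset B_{R_0}}\frac1\rho\int_{B_\rho(y)}\bigl(|\n_Au|^2+|F_A|\bigr)dx\le\ep^2,\quad\text{or}
\end{equation}
\item[$(b)$] energy bound II: for some $\ka\in(0,\frac12]$,
\begin{equation}\label{boundII}
\frac1{R_0}\int_{B_{R_0}}|\n_Au|^2dx+R_0^\ka\Bigl(\int_{B_{R_0}}\bigl(|F_A|^2+|\n V(u)|^2\bigr)dx\Bigr)^{\frac12}\le\ep^2.
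\end{equation}
\end{itemize}
Then
\begin{equation}\label{sup}
\sqrt{|F_A|^2+1}+|\n_Au|^2\le C\Bigl(1+\frac{\ep^2}{R_0^2}\Bigr)\qquad\text{for }0<|x|\le R_0/2.
\end{equation}
Consequently, for all $\al\in[0,\frac12]$ and $0<r=|x|\le r_0\le R_0/2$,
\begin{align}
r^2\sqrt{|F_A(x)|^2+1}&\le C(\ep^2+r_0^2)\Bigl(\frac r{r_0}\Bigr)^{1+2\al},\label{decayF}\\
r\sqrt{|\n_Au(x)|^2+1}&\le C(\ep+r_0)\Bigl(\frac r{r_0}\Bigr)^{\frac{8\al+1}5}.\label{decayu}
\end{align}
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{CS} asserts \eqref{decayF} and \eqref{decayu} with $\ep=\ep_0$, for some $r_0$ and for $\al=(\frac14-C(\ep_0^2+r_0^{2/3}))^{1/2}$. It follows by taking $\ep_0$ and $r_0$ small enough for this $\al$ to be real. If $r_0$ is so small that $r_0^2$ times the right side of \eqref{sup} is at most $\ep^2$, then \eqref{decayF} and \eqref{decayu} even hold with $C=1$. The improvement to $\al=\frac12$ is incidental, as it can also be recovered from removability and $\ep$-regularity. The contribution of this paper is the proof.
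\end{rem}

We also derive the two companion results of \cite{CS}. They play no part in the proof of Theorem \ref{main}.

\begin{cor}\label{pure}
Let $A$ be a YM connection on $B^*_{R_0}$ satisfying \eqref{boundI}, or let $u:B^*_{R_0}\to N$ be a harmonic map with $\int_{B_{R_0}}|\n u|^2dx\le\ep^2R_0$, where $\ep\le\ep_0$. Then $|F_A|\le C\ep^2R_0^{-2}$, respectively $|\n u|\le C\ep R_0^{-1}$, for $0<|x|\le R_0/2$.
\end{cor}

\begin{cor}\label{removable}
Let $(A,u)$ be a YMH field on $B_1^*$. Suppose that the hypotheses of Theorem \ref{main} hold for some $R_0$, or that $\int_{B_1}(|\n_Au|^3+|F_A|^{3/2})dx<\infty$. Then, after a gauge transformation, $(A,u)$ extends smoothly to $B_1$.
\end{cor}

Let us describe the proof of Theorem \ref{main}. Put
\begin{equation}\label{def-e}
e=\sqrt{|F_A|^2+1}+|\n_Au|^2,\qquad \om(r)=\sup_{0<|x|\le r}|x|^2e(x).
\end{equation}
The Bochner inequality $\De e\ge-Ce^2$ and either energy bound show that $\om(r)$ is small for small $r$. The main step is the inequality
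\[
\om(\theta r)\le\theta^{3/2}\om(r)
\]
for a fixed small $\theta$. It gives $e=O(|x|^{-1/2})$, and the maximum principle then shows that $e$ is bounded.

To obtain this inequality, we regard $*F_A$ and $\n_Au$ as vector fields. On an annulus, in any gauge with small connection form, their divergence and curl are of higher order in $\om$. By Helmholtz's formula each of them is then controlled by its flux through the inner sphere, up to terms that carry a good power of $\theta$. The flux matters: the monopole $x/|x|^3$ has zero divergence and curl and is exactly of size $|x|^{-2}$. The flux of $\n_Au=O(|x|^{-1})$ is small simply because the inner sphere is small. For the curvature, Stokes' theorem gives
\begin{equation}\label{flux}
\int_{S_s}F_A=\int_{S_s}\Bigl(dA+\frac12[A,A]\Bigr)=\frac12\int_{S_s}[A,A],
\end{equation}
which is quadratic in $\om$. This one step replaces the Kato inequalities, the weighted energy estimate in the broken Coulomb gauge, and the two comparison arguments on the cylinder in \cite[Sections 3 and 4]{CS}. No sharp constant or eigenvalue enters.

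Several ingredients are borrowed, and we reprove them in the form needed. The Bochner inequality and the stress-energy argument for energy bound II follow \cite[Sections 2.2 and 5.1]{CS}. Lemma \ref{heinz} is the standard argument of Heinz and Schoen, see \cite{Sch84}. Lemma \ref{gauge} is a version of Uhlenbeck's elementary patching of exponential gauges \cite{U82a}. That $F_A$ is exact up to a quadratic error also underlies the integration by parts in \cite{U82a,S84,CS}. Comparing the curvature on an annulus with harmonic forms is familiar in dimension 4, see for instance \cite{WY}, and a rough rate is upgraded by the maximum principle in \cite{CS,C26,V26} as well.

\medskip
Section \ref{s:pre} collects the pointwise inequalities and the $\ep$-regularity lemma, and Section \ref{s:ann} contains two estimates on an annulus. Theorem \ref{main} is proved in Section \ref{s:I} under energy bound I and in Section \ref{s:II} under energy bound II. The corollaries are proved in Sections \ref{s:pure} and \ref{s:rem}.

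\section{Preliminaries}\label{s:pre}
\subsection{First order equations for YMH fields}
For $c\in\g$ let $X_c$ be the Killing field on $N$ generated by $c$. Let $E$ be the pullback of $TN$ by $u$, and define $L:\ad\Pb\to E$ by $Lc=X_c(u)$. Thus $\n_Au=du+LA$, and the operator $u^*$ in \eqref{ymh} is $L^*$. The bundles $\ad\Pb$ and $E$ carry the metric connections
\[
\n_ic=\p_ic+[A_i,c],\qquad \n_iY=\n^N_{\p_i}Y+\n^N_YX_{A_i},
\]
where $\n^N$ is the Levi-Civita connection. Let $\Om$ be the curvature of the second one, and introduce the 1-forms
\[
\beta=*F_A,\qquad \eta=\n_Au.
\]
Then
\begin{equation}\label{identities}
\begin{aligned}
\n_i\eta_j-\n_j\eta_i&=LF_{ij},&\qquad \Om_{ij}Y&=R^N(\eta_i,\eta_j)Y+\n^N_YX_{F_{ij}},\\
(\n_iL)c&=\n^N_{\eta_i}X_c,& \n_i(\n V(u))&=\n^N_{\eta_i}\n V.
\end{aligned}
\end{equation}
Indeed, these identities are gauge covariant, and at a given point they follow at once from the definitions in a gauge where $A$ vanishes at that point.

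We identify 1-forms with vector fields, and write $\dv_A$ and $\curl_A$ for the divergence and curl formed with $\n_i$ in place of $\p_i$. The Bianchi identity, \eqref{ymh} and the first identity in \eqref{identities} become
\begin{equation}\label{system}
\dv_A\beta=0,\quad \curl_A\beta=-L^*\eta,\quad \dv_A\eta=\n V(u),\quad \curl_A\eta=L\beta.
\end{equation}
Since $N$ is compact and the function $e$ in \eqref{def-e} satisfies $e\ge1$, it follows that
\begin{equation}\label{pointwise}
\begin{gathered}
|\beta|+|\eta|^2\le e,\qquad |\Om|\le Ce,\\
|\dv_A\beta|+|\curl_A\beta|\le Ce^{3/2},\qquad |\dv_A\eta|+|\curl_A\eta|\le Ce.
\end{gathered}
\end{equation}
The powers are chosen to make \eqref{pointwise} scale invariant. That is, \eqref{pointwise} is preserved if we pull back the connections by $y\mapsto\lambda y$ and replace $\beta$, $\eta$, $e$ by
\begin{equation}\label{scaling}
\lambda^2\beta(\lambda y),\qquad \lambda\eta(\lambda y),\qquad \lambda^2e(\lambda y).
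\end{equation}

\subsection{Bochner inequality}
\begin{lem}\label{bochner}
There is a constant $C_0$ such that every YMH field satisfies $\De e\ge-C_0e^2$.
\end{lem}
\begin{proof}
Let $\De_A=\sum_i\n_i\n_i$. For a bundle-valued 1-form $\xi$,
\[
\De_A\xi_j=\n_j\dv_A\xi-(\curl_A\curl_A\xi)_j+\sum_i[\n_i,\n_j]\xi_i.
\]
By \eqref{identities} we have $|\n_iL|+|\n_i(\n V(u))|\le C|\eta|$. Hence \eqref{system} gives
\begin{align*}
|\De_A\beta|&\le C\bigl(|\eta|^2+|\beta|+|\beta|^2\bigr)\le Ce^2,\\
|\De_A\eta|&\le C\bigl(1+|\beta|+|\Om|\bigr)|\eta|\le Ce^{3/2}.
\end{align*}
The function $w=\sqrt{|\beta|^2+1}$ satisfies $|\n w|\le|\n\beta|$ by the Cauchy-Schwarz inequality, so
\[
w\De w=\langle\beta,\De_A\beta\rangle+|\n\beta|^2-|\n w|^2\ge-w|\De_A\beta|.
\]
Therefore $\De e=\De w+\De|\eta|^2\ge-|\De_A\beta|-2|\eta||\De_A\eta|\ge-C_0e^2$.
\end{proof}

\subsection{An $\ep$-regularity lemma}
\begin{lem}\label{heinz}
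Let $e>0$ be smooth on the closure of $B_R(x)\subset\Real^3$, with $\De e\ge-C_0e^2$. Suppose that $\int_{B_\rho(y)}e\le\de\rho$ for all $B_\rho(y)\subset B_R(x)$, where $12C_0\de<1$. Then $R^2e(x)\le8\de$.
\end{lem}
\begin{proof}
Let $M$ be the maximum of $(R-|z-x|)^2e(z)$ on the closed ball, attained at $z=y$. Put $d=R-|y-x|>0$ and $m=e(y)$. On $B_{d/2}(y)$ we have $e\le4m$, so $e(z)+3C_0m^2|z-y|^2$ is subharmonic there. The mean value inequality gives
\[
m\le\de\rho^{-2}+3C_0m^2\rho^2\qquad\text{for }0<\rho\le d/2.
\]
With $t=m\rho^2$, this says that $t\le\de+3C_0t^2$ for all $t\in(0,M/4]$. The last inequality is false at $t=2\de$. Hence $R^2e(x)\le M<8\de$.
\end{proof}

\section{Estimates on an annulus}\label{s:ann}
In this section $U=\{y\in\Real^3:s\le|y|\le\ell\}$ with $0<s<\ell$, and $\nu=y/|y|$. The YMH equations are not used.

\subsection{An estimate for connections}
\begin{lem}\label{gauge}
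Let $H$ be a compact Lie group. There are positive constants $k_U$ and $C_U$, depending only on $U$ and $H$, with the following property. If a connection on a principal $H$-bundle over $U$ has curvature bounded by $k\le k_U$, then in some smooth trivialization its connection form is bounded by $C_Uk$.
\end{lem}
\begin{proof}
Regard $H$ as a group of orthogonal matrices. Each of the sets $U_\pm=\{y\in U:\pm y_3\ge-|y|/2\}$ is diffeomorphic to the product of a closed disc and a closed interval. So it has coordinates $z$ ranging over a compact convex set containing $0$. Parallel transport along the rays from $z=0$ gives a section $\si_\pm$ over $U_\pm$, whose connection form is
\[
(A_\pm)_j(z)=\int_0^1t\sum_iz_iF_{ij}(tz)\,dt.
\]
Thus $|A_\pm|\le C_Uk$.

On $U_+\cap U_-$ write $\si_-=\si_+g$. Then $dg=gA_--A_+g$, so $|dg|\le C_Uk$. After multiplying $\si_-$ by a constant, $g=1$ at one point. Since $U_+\cap U_-$ is connected, $|g-1|\le C_Uk$ everywhere on it. If $k_U$ is small, it follows that $g=\exp h$ with $h$ smooth and $|h|+|dh|\le C_Uk$. Fix a smooth $\chi:U\to[0,1]$ equal to $0$ where $y_3\ge|y|/4$ and to $1$ where $y_3\le-|y|/4$. The section $\si_+\exp(\chi h)$ over $U_+\cap U_-$ extends by $\si_+$ above and by $\si_-$ below to a smooth section over $U$. Its connection form is bounded by $C_Uk$.
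\end{proof}

\subsection{An estimate for vector fields}
\begin{lem}\label{helmholtz}
Let $s\le\frac12$ and $\ell\ge2$. For every smooth $\xi:U\to\Real^3$ and every $x\in S_1$,
\[
|\xi(x)|\le C\Bigl(\sup_{S_\ell}|\xi|+s^3\sup_{S_s}|\xi|+\Bigl|\int_{S_s}\nu\cdot\xi\Bigr|+\ell\sup_U\bigl(|\dv\xi|+|\curl\xi|\bigr)\Bigr),
\]
where $C$ is an absolute constant.
\end{lem}
\begin{proof}
Extend $\xi$ by zero, and convolve the identity of distributions $\De\xi=\n\dv\xi-\curl\curl\xi$ with $-1/(4\pi|y|)$. This gives Helmholtz's formula
\[
\xi(x)=\int_U\bigl(K\dv\xi-K\times\curl\xi\bigr)-\int_{\p U}\bigl(K\,(n\cdot\xi)-K\times(n\times\xi)\bigr),
\]
where $K(y)=\frac{x-y}{4\pi|x-y|^3}$ and $n=\pm\nu$ is the outer normal of $U$.

Since $\int_U|K|\le\ell+1$ and $\int_{S_\ell}|K|\le4$, the integrals over $U$ and $S_\ell$ are bounded as claimed. On $S_s$ we have $|K(y)-K(0)|\le Cs$, so replacing $K$ there by the constant vector $K(0)=x/4\pi$ costs at most $Cs^3\sup_{S_s}|\xi|$. What remains is bounded by $|\int_{S_s}\nu\cdot\xi|+|\int_{S_s}\nu\times\xi|$. Finally, Stokes' theorem on the closed surface $S_s$ gives
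\[
0=\int_{S_s}\nu\cdot\curl(y_i\xi)=\int_{S_s}y_i\,\nu\cdot\curl\xi-\int_{S_s}(\nu\times\xi)_i,
\]
so that $|\int_{S_s}\nu\times\xi|\le C\sup_U|\curl\xi|$.
\end{proof}

\section{Decay estimates: energy bound I}\label{s:I}
Let $(A,u)$ be a YMH field on $B^*_{R_0}$, with $e$ and $\om$ as in \eqref{def-e}.

\subsection{Decay of $\om$}
\begin{lem}\label{step}
There are constants $\theta\in(0,\frac12]$ and $\de_0\in(0,1]$, depending only on $G,N,V$, such that if $r<R_0$ and $\om(r)\le\de_0$, then $\om(\theta r)\le\theta^{3/2}\om(r)$.
\end{lem}
\begin{proof}
Write $\om=\om(r)$. We choose $\theta$ and then $\de_0$ at the end; until then, only the constants written $C_\theta$ depend on $\theta$. Fix $x_0$ with $0<\lambda:=|x_0|\le\theta r$ and rescale as in \eqref{scaling}, keeping the names $A,\beta,\eta$. The point $x_0$ becomes $x=x_0/\lambda\in S_1$. Take
\[
s=\theta^2,\qquad \ell=\theta^{-1},\qquad U=\{s\le|y|\le\ell\}.
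\]
Since $\lambda\ell\le r$, we have $\lambda^2e(\lambda y)\le\om|y|^{-2}$ on $U$. By \eqref{pointwise},
\begin{equation}\label{size}
|\beta|\le\om|y|^{-2},\qquad |\eta|\le\om^{1/2}|y|^{-1}\qquad\text{on }U,
\end{equation}
and the curvatures of $\Pb$ and $E$ are bounded on $U$ by $C_\theta\om$.

If $\de_0$ is small in terms of $\theta$, Lemma \ref{gauge} applies to $\Pb$ and, separately, to the orthonormal frame bundle of $E$. It gives trivializations over $U$ in which both connection forms are bounded by $C_\theta\om$. In them $\beta$ and $\eta$ are finite collections of ordinary vector fields, and \eqref{pointwise} and \eqref{size} give
\[
|\dv\beta|+|\curl\beta|\le C_\theta\om^{3/2},\qquad |\dv\eta|+|\curl\eta|\le C_\theta\om.
\]
The fluxes are bounded by \eqref{flux} and by \eqref{size}, respectively:
\[
\Bigl|\int_{S_s}\nu\cdot\beta\Bigr|=\frac12\Bigl|\int_{S_s}[A,A]\Bigr|\le C_\theta\om^2,\qquad
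\Bigl|\int_{S_s}\nu\cdot\eta\Bigr|\le4\pi s\,\om^{1/2}.
\]
Lemma \ref{helmholtz}, applied to each component, now yields
\begin{align*}
|\beta(x)|&\le C(\ell^{-2}+s)\om+C_\theta\om^{3/2}\le C\theta^2\om+C_\theta\om^{3/2},\\
|\eta(x)|&\le C(\ell^{-1}+s^2+s)\om^{1/2}+C_\theta\om\le C\theta\om^{1/2}+C_\theta\om.
\end{align*}
Moreover $\lambda^2\le\theta^2r^2\le\theta^2\om$, because $e\ge1$. Hence
\[
|x_0|^2e(x_0)\le\lambda^2+|\beta(x)|+|\eta(x)|^2\le\bigl(C\theta^2+C_\theta\de_0^{1/2}\bigr)\om.
\]
Choose $\theta$ with $C\theta^2\le\frac12\theta^{3/2}$, and then $\de_0$ so small that also $C_\theta\de_0^{1/2}\le\frac12\theta^{3/2}$. Taking the supremum over $x_0$ proves the lemma.
\end{proof}

\begin{lem}\label{bounded}
If $R<R_0$ and $\om(R)\le\de_0$, then $e(x)\le C\om(R)R^{-2}$ for $0<|x|\le R$.
\end{lem}
\begin{proof}
Put $\de=\om(R)$. Iterating Lemma \ref{step} gives $\om(\theta^jR)\le\theta^{3j/2}\de$ for all $j\ge0$, and therefore
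\[
e(x)\le C\de R^{-3/2}|x|^{-1/2}\qquad\text{for }0<|x|\le R.
\]
By Lemma \ref{bochner}, $\De e\ge-2b/|x|$ with $b=C\de^2R^{-3}$. Since $\De|x|=2/|x|$, the function $e+b|x|-t/|x|$ is subharmonic on $B_R^*$ for every $t>0$. It tends to $-\infty$ at the origin and is at most $\de R^{-2}+bR$ on $S_R$. Applying the maximum principle and letting $t\to0$, we get $e\le\de R^{-2}+bR\le C\de R^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} under energy bound I}\label{s:proofI}
We use only the following consequence of \eqref{boundI}: for $0<|x|\le R_0/2$,
\begin{equation}\label{morrey}
\frac1\rho\int_{B_\rho(y)}\bigl(|\eta|^2+|\beta|\bigr)\le C\ep^2\qquad\text{whenever }B_\rho(y)\subset B_{|x|/4}(x).
\end{equation}
As $e\le1+|\beta|+|\eta|^2$, such a ball satisfies $\int_{B_\rho(y)}e\le C\ep^2\rho$ if $\rho\le\ep$. For $\ep_0$ small we may thus apply Lemma \ref{heinz} with $R=\frac14\min\{|x|,\ep\}$ and $\de=C\ep^2$. This gives
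\begin{equation}\label{rough}
e(x)\le\frac{C\ep^2}{\min\{|x|,\ep\}^2}\qquad\text{for }0<|x|\le R_0/2.
\end{equation}
Let $R_1=\min\{R_0/2,\ep\}$. By \eqref{rough}, $\om(R_1)\le C\ep^2\le\de_0$ if $\ep_0$ is small. Using Lemma \ref{bounded} for $|x|\le R_1$ and \eqref{rough} for $R_1\le|x|\le R_0/2$, we obtain
\[
e(x)\le C\ep^2R_1^{-2}\le C\bigl(1+\ep^2R_0^{-2}\bigr),
\]
which is \eqref{sup}. For $r=|x|\le r_0\le R_0/2$ it follows that
\[
r^2e(x)\le C(\ep^2+r_0^2)(r/r_0)^2.
\]
Both $\sqrt{|F_A|^2+1}$ and $|\n_Au|^2+1$ are at most $e$, while $1+2\al\le2$ and $(8\al+1)/5\le1$. This proves \eqref{decayF} and \eqref{decayu}.\qed

\section{Decay estimates: energy bound II}\label{s:II}
It suffices to show that \eqref{boundII} also implies \eqref{morrey}. Put
\[
\Lambda=\Bigl(\int_{B_{R_0}}\bigl(|\beta|^2+|\n V(u)|^2\bigr)\Bigr)^{\frac12},\qquad
\Theta_y(\rho)=\frac1\rho\int_{B_\rho(y)}|\eta|^2.
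\]
Since $R_0\le1$ and $\ka\le\frac12$, energy bound II gives
\begin{equation}\label{II}
\Theta_0(R_0)\le\ep^2,\qquad R_0^{1/2}\Lambda\le\ep^2.
\end{equation}

\subsection{Monotonicity}
\begin{lem}\label{mono}
Assume \eqref{II}. Let $B_\si(y)\subset B_{R_0}$, with either $y=0$ or $0\notin B_\si(y)$. Then $\Theta_y(\rho)\le2\Theta_y(\si)+C\ep^2$ for $0<\rho\le\si$.
\end{lem}
\begin{proof}
The tensor $T_{ij}=|\eta|^2\de_{ij}-2\langle\eta_i,\eta_j\rangle$ satisfies $\tr T=|\eta|^2$ and $|T(n,n)|\le|\eta|^2$ for unit vectors $n$. By \eqref{identities} and \eqref{system},
\[
\sum_i\p_iT_{ij}=-2\langle\n V(u),\eta_j\rangle-2\sum_i\langle\eta_i,LF_{ij}\rangle.
\]
Let $I(\rho)=\rho\,\Theta_y(\rho)$. For $\rho<\si$, apply the divergence theorem on $B_\rho(y)$ to the vector field $\sum_jT_{ij}(z)(z_j-y_j)$. With the Cauchy-Schwarz inequality this gives
\[
I(\rho)\le\rho I'(\rho)+C\rho\Lambda I(\rho)^{1/2}.
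\]
When $y=0$, we first remove a ball $B_s$. The extra boundary term is at most $s\int_{S_s}|\eta|^2$, which tends to zero along some sequence $s\to0$ because $\eta\in L^2$.

The inequality says that $\Theta_y'\ge-C\Lambda\rho^{-1/2}\Theta_y^{1/2}$. So the derivative of $(\Theta_y+\ep^2)^{1/2}$ is at least $-C\Lambda\rho^{-1/2}$, and
\[
\Theta_y(\rho)^{1/2}\le\bigl(\Theta_y(\si)+\ep^2\bigr)^{1/2}+C\Lambda R_0^{1/2}.
\]
Square this and use \eqref{II}.
\end{proof}

\subsection{Proof of Theorem \ref{main} under energy bound II}
Let $0<r=|x|\le R_0/2$ and $B_\rho(y)\subset B_{r/4}(x)$. Then $B_{r/2}(y)\subset B^*_{2r}$. We apply Lemma \ref{mono} with center $y$ and then with center $0$:
\[
\Theta_y(\rho)\le2\Theta_y(r/2)+C\ep^2\le8\Theta_0(2r)+C\ep^2\le16\Theta_0(R_0)+C\ep^2\le C\ep^2.
\]
Also $\rho^{-1}\int_{B_\rho(y)}|\beta|\le C\rho^{1/2}\Lambda\le C\ep^2$, by the Cauchy-Schwarz inequality and \eqref{II}. Thus \eqref{morrey} holds, and Section \ref{s:proofI} completes the proof of Theorem \ref{main}.\qed

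\subsection{Pure YM fields and harmonic maps}\label{s:pure}
\begin{proof}[Proof of Corollary \ref{pure}]
Take $V=0$, with $N$ a point in the first case and $G$ trivial in the second. Then energy bound I, respectively II, holds. The equations and the hypotheses are invariant under dilations, so we may transplant the field to $B_\tau^*$ for any $\tau\le1$. Applying \eqref{sup} there and scaling back, we find that $R_0^2|F_A|$, respectively $R_0^2|\n u|^2$, is at most $C(\tau^2+\ep^2)$ for $0<|x|\le R_0/2$. Let $\tau\to0$.
\end{proof}

\section{Removability of the singularity}\label{s:rem}
Only in this section do we need a Coulomb gauge. We use the following case of Uhlenbeck's theorem \cite[Theorem 1.3]{U82b}, together with a cut-off argument of the kind found in \cite[Section 4.4]{DK}.

\begin{thm}[Uhlenbeck]\label{coulomb}
There is $\de_1>0$ such that every smooth $G$-connection over a closed ball $B\subset\Real^3$ whose curvature satisfies $\|F\|_{L^{3/2}(B)}\le\de_1$ is $W^{2,4}$ gauge equivalent to a connection form $a$ with $d^*a=0$ and $\|a\|_{W^{1,4}(B)}\le C_B\|F\|_{L^4(B)}$.
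\end{thm}

\begin{proof}[Proof of Corollary \ref{removable}]
By H\"older's inequality, the second hypothesis implies \eqref{boundI} for small $R_0$. So in both cases Theorem \ref{main} gives $e\le M$ on $B^*_{R_0/2}$ for some $M$.

For small $s$, Lemma \ref{gauge} and scaling give a trivialization over $\{s\le|x|\le2s\}$ in which $|A|\le CMs$. Multiply this connection form by a cut-off function that is $0$ near $S_s$, is $1$ near $S_{2s}$ and has gradient at most $C/s$. Extending trivially over $B_s$, we get a smooth connection on a bundle over $B_{R_0/2}$ that equals $A$ outside $B_{2s}$ and has curvature at most $CM$. Theorem \ref{coulomb} applies to it on a ball $B_R$ independent of $s$. We obtain forms $a_s$ with $d^*a_s=0$, bounded in $W^{1,4}(B_R)$, and gauge transformations $g_s$ on $B_R\setminus B_{2s}$ with $dg_s=g_sa_s-Ag_s$. This equation bounds $g_s$ in $W^{2,4}$ on compact subsets of $B_R^*$. Along a sequence $s\to0$ we get limits $g\in W^{2,4}_{\rm loc}(B_R^*,G)$ and $a=g^*A\in W^{1,4}(B_R)\subset L^\infty$, with $d^*a=0$.

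The map $v=g^{-1}u$ has $|dv|\le|\n_Au|+C|a|$, so it extends to a Lipschitz map on $B_R$. Since $a$, $F_a$ and $dv$ are bounded, cutting off test functions near the origin shows that $(a,v)$ solves \eqref{ymh} weakly on $B_R$. On a smaller ball, in a chart about $v(0)$, the system and $d^*a=0$ take the form $\De(a,v)=Q(a,v,\p a,\p v)$ with $Q$ smooth and affine in $\p a$. The right side lies in $L^4$, so $(a,v)\in W^{2,4}_{\rm loc}\subset C^{1,1/4}_{\rm loc}$, and Schauder estimates give smoothness. On that ball $g$ is smooth away from the origin, because $dg=ga-Ag$. Using $g$ as a transition function, we extend the bundle and the field smoothly over $B_1$. The extended bundle is trivial, which gives the required gauge transformation.
\end{proof}

\end{document}
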